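\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\I}{\mathcal I}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Coexisting Identities in a Sparse Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which social networks sustain several identities at once, and find that no community structure is needed. On any network without small dense groups, any set of identities coexists in a pure equilibrium if their total payoff disadvantage lies slightly below each individual's degree. The bound is asymptotically sharp. On sparse random networks, every regular equilibrium of the continuum model, including every unstable tipping point, is approximated by an exact pure equilibrium that withstands shocks. With heterogeneous abilities and endogenous reference groups, coexistence survives conformity pressure of any fixed strength, up to an arbitrarily small payoff error. The proofs rest on a min-max argument that produces pure equilibria near saddle points of a potential.
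\end{abstract}

\section{Introduction}

This paper determines when a sparse social network can sustain several identities among otherwise similar individuals. Identities prescribe behavior, so lasting differences in identity produce lasting differences in effort and achievement. The usual explanation for such differences is cohesion: a less attractive identity survives because its holders form a community that is sheltered from the rest of society.

Ghiglino and Tabasso (2026) formalize this explanation. In their model, individuals choose an identity, which fixes a norm and a reference group, and then choose an action. They show that identities coexist exactly when the population can be partitioned so that everyone has enough relative support for their own identity. This leaves open which networks admit such a partition. The hard case is a well-mixed society. If every neighborhood mirrors the population, identities can coexist only at a tipping point, where everyone is indifferent and any disturbance grows.

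Our first result shows that the partition exists under a simple condition. Measure the disadvantage of an identity by the number of same-identity neighbors needed to compensate for not holding the best one. Suppose that small groups contain little more than one link per member, as in a tree-like network. Then a set $S$ of identities coexists in a pure equilibrium whenever each individual's degree exceeds the sum of these disadvantages by more than $|S|$. With slightly more room, the equilibrium also withstands shocks. On a random $d$-regular network, coexistence is impossible once the sum exceeds $d+2(|S|-1)\sqrt d$, so the condition is asymptotically sharp.

Our second result describes aggregate outcomes on sparse random networks, with or without homophily. For almost all payoffs, the limiting identity shares of exact pure equilibria are precisely the equilibria of the continuum model. The unstable ones are included, and on the network they are realized by equilibria that absorb shocks. Instability in the continuum model is therefore not a sufficient reason to discard an outcome.

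These two results take the intrinsic value of each identity as fixed, as it is when abilities are equal. Our third result allows abilities to differ. The value of an identity then depends on the equilibrium actions of its holders throughout the network. On random networks of moderately large degree we construct an approximate potential for this two-stage game. It yields coexistence profiles in which no individual can gain more than an arbitrarily small fraction of the value of one link.

The paper builds on the economics of identity (Akerlof and Kranton, 2000; Shayo, 2009) and on threshold models of network coordination. Morris (2000) relates the coexistence of two conventions to cohesion and to slow growth of neighborhoods. Jackson and Storms (2017) show that conventions can follow the blocks of a homophilous random network, and observe that accidental features of the network may also split a block. Dall'Asta (2021) studies the equilibria of binary coordination games on random networks by non-rigorous methods from statistical physics.

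With two identities, coexistence is a problem of partitioning a graph under degree constraints. Stiebitz (1996) solves it on every graph with one link of slack, and Diwan (2000) and Ma and Yang (2019) remove the slack when short cycles are excluded. In particular, on networks of girth at least five, the two-identity case of Theorem~\ref{th:main}(i) follows from Diwan's theorem. Shapko et al.\ (2026) give infinite families of regular graphs on which such partitions fail to exist. For random graphs, Ferber et al.\ (2022), Dandi, Gamarnik and Zdeborov\'a (2023) and Anastos et al.\ (2023) find bisections between two equally attractive alternatives that satisfy almost all individuals. Minzer, Sah and Sawhney (2024) satisfy all individuals when the link probability is one half. Degree-constrained partitions into more parts are also known (Bazgan, Tuza and Vanderpooten, 2007), but they do not give equilibria, because they do not control the support for an individual's best rival identity. Our contribution is exact and robust coexistence for any number of unequal identities.

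The second result belongs to the literature on continuum limits of network games (Parise and Ozdaglar, 2023). When the limit has several equilibria, Rokade and Parise (2023) and Otsuka (2025) recover each of them from approximate equilibria of finite games. For identity games we recover every regular one from exact pure equilibria.

Our method adapts the min-max principle of Ambrosetti and Rabinowitz (1973) to a potential game (Monderer and Shapley, 1996), using a notion of stability in the spirit of Ekeland (1974). Min-max arguments normally produce saddle points, which in a finite game involve mixed strategies. The new step is that a continuous family of pure profiles can be improved and reconnected at little cost if small groups split cheaply into much smaller ones. This is a local form of hyperfiniteness, a property whose role in coordination is studied by Hutchcroft, Rospuskova and Tamuz (2026). The third result uses the idea of a near-potential game (Candogan, Ozdaglar and Parrilo, 2013) and the longest-path construction familiar from Rochet (1987).

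Section~\ref{s:model} presents the model and Section~\ref{s:eq} the equilibrium concepts. Section~\ref{s:coex} studies coexistence on a given network, and Section~\ref{s:random} random networks. Section~\ref{s:app} discusses applications and Section~\ref{s:concl} concludes. Proofs are collected in the Appendix.

\section{The Model}\label{s:model}

We use the model of Ghiglino and Tabasso (2026), without requiring the network to be connected.

\subsection{Network and Identities}

\textbf{Network.} Individuals $N=\{1,\dots,n\}$ are linked by a simple undirected network with adjacency matrix $\mathbf G=[g_{ij}]$. Individual $i$ has degree $d_i$, and the largest degree is $\Delta$. We write $e(U)$ for the number of links inside $U\subseteq N$.

\smallskip\noindent\textbf{Identities.} A profile $s$ assigns to each individual an identity $s_i\in\I=\{1,\dots,M\}$, where $M\ge2$. The holders of $I$ form the set $N_I(s)$, and $d_{i,I}(s)$ of them are neighbors of $i$. The \emph{support} of $s$ is the set of identities with at least one holder. The distance $|s-s'|$ is the number of individuals on whom two profiles differ.

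\subsection{Individuals and Preferences}

\textbf{Preferences.} Individual $i$ has ability $w_i>0$ and takes an action $x_i\ge0$. Identity $I$ has status $\mu_I$ and prescribes the action $v_I\ge0$. Utility is
\begin{equation}\label{eq:U}
U_i=\mu_{s_i}+\beta d_{i,s_i}+x_i-\frac{x_i^2}{2w_i}
-\frac\alpha2 1\{d_{i,s_i}>0\}(x_i-\bar x_i)^2-\frac\gamma2(x_i-v_{s_i})^2,
\end{equation}
where $\alpha,\beta,\gamma>0$ and $\bar x_i$ is the mean action of $i$'s same-identity neighbors.

\smallskip\noindent\textbf{Timing.} Identities are chosen simultaneously and observed. Actions are then chosen simultaneously.

\section{Equilibrium}\label{s:eq}

Let $x_i^{\rm pf}(I)=(1+\gamma v_I)w_i/(1+\gamma w_i)$ and $\zeta_i=\alpha w_i/(1+(\alpha+\gamma)w_i)<1$. In the second stage, an individual without same-identity neighbors chooses $x_i^{\rm pf}(s_i)$. Everyone else chooses
\begin{equation}\label{eq:foc}
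x_i=(1-\zeta_i)x_i^{\rm pf}(s_i)+\zeta_i\bar x_i .
\end{equation}
This system is a contraction and has a unique solution. The resulting payoff from identity $I$ is $\beta d_{i,I}+\widetilde V_i(I,s_{-i})$, where $\widetilde V_i$ is called the \emph{core value}. A pure profile is a \emph{$\delta$-equilibrium} if no individual can raise this payoff by more than $\delta$ by changing identity, taking into account the response of all actions. An \emph{equilibrium} is a $0$-equilibrium.

Until Section~\ref{s:het} we impose the following.

\begin{assumption}[Fixed core values]\label{as:fixed}
There are numbers $c_i(I)$ such that $\widetilde V_i(I,s_{-i})=\beta c_i(I)$ for all $s_{-i}$.
\end{assumption}

The assumption holds when abilities are equal, since \eqref{eq:foc} is then solved by $x_i=x_i^{\rm pf}(s_i)$. We let $c_i$ vary across individuals, which allows for personal tastes over identities.

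A \emph{revision} is a switch to a best response by one individual who is not currently playing a best response.

\begin{definition}[Robustness]
An equilibrium is $(\ell,q)$-robust if, whenever $j$ individuals with $1\le j\le\ell$ are given arbitrary identities, every subsequent sequence of revisions has fewer than $qj$ steps.
\end{definition}

Both the shock and the order of revisions may be chosen adversarially.

\section{Coexistence and network structure}\label{s:coex}

\subsection{Coexistence in locally sparse networks}

\begin{definition}[Total disadvantage]
The total disadvantage of $S\subseteq\I$ for individual $i$ is
\[
D_i(S)=\sum_{J\in S}\Bigl[\max_{I\in\I}c_i(I)-c_i(J)\Bigr].
\]
We write $D(S)$ when core values are common to all individuals.
\end{definition}

\begin{definition}[Local sparsity]
A network is $(T,\varepsilon)$-sparse if $e(U)\le(1+\varepsilon)|U|$ for every set $U$ of at most $T$ individuals.
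\end{definition}

A single identity $J$ is sustainable on its own exactly when $d_i\ge D_i(\{J\})$ for all $i$. Our main result is that nearly the same inequality suffices for any set of identities.

\begin{theorem}[Coexistence]\label{th:main}
Let $b=120M^3\Delta$, and let the network be $(T,1/(60M^3))$-sparse for some $T\ge b^M$. Under Assumption~\ref{as:fixed}, the following hold for every $S\subseteq\I$ with $|S|\ge2$.
\begin{enumerate}[(i)]
\item If $d_i>D_i(S)+|S|$ for all $i$, there is an equilibrium whose support is exactly $S$.
\item If $d_i>D_i(S)+3|S|$ for all $i$, there is such an equilibrium that is $(T/b,\,9M\Delta)$-robust and in which every identity in $S$ has more than $T$ holders.
\end{enumerate}
\end{theorem}

In part (ii), a shock and its aftermath affect fewer than $T$ individuals, so every identity in $S$ survives. The hypothesis restricts only groups of bounded size. It is compatible with any large-scale pattern of communities, and with their absence. Below, ``with high probability'' means with probability tending to one as $n\to\infty$.

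\begin{corollary}[Tree-like and random networks]\label{cor:girth}
The sparsity hypothesis of Theorem~\ref{th:main} holds with $T=b^M$ if the network has no cycle of length at most $4+120M^4\log b$. For fixed $d\ge3$, it holds with high probability on a uniformly random $d$-regular network, with $T$ a positive fraction of $n$.
\end{corollary}

Thus, on almost every regular network satisfying the degree condition of part (ii), coexistence withstands the reassignment of a positive fraction of the population.

The proof considers a whole simplex of profiles, whose corners are the monomorphic profiles in $S$. We let every profile adjust for $R$ steps, which raises a potential by an amount proportional to $R$ unless an equilibrium is reached. Neighboring profiles may drift apart in the process. They differ only on a small group, however, and that group splits into nearly independent pieces. We can therefore reconnect them piece by piece, giving up at most half of the gain. By Sperner's lemma, some part of the simplex always retains every identity. The potential there cannot rise forever, so some profile must come to rest with all identities present.

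\subsection{The limits of coexistence}

\begin{proposition}[A necessary condition]\label{pr:nec}
Let core values be fixed and common. Let the network be $d$-regular, with second largest adjacency eigenvalue $\lambda_2$. If an equilibrium has support $S$, then
\[
D(S)\le d+(|S|-1)\lambda_2 .
\]
\end{proposition}

For fixed $d\ge3$, a random $d$-regular network has $\lambda_2\le2\sqrt{d-1}+o(1)$ with high probability (Friedman, 2008). On almost every such network, therefore, $S$ coexists if $D(S)<d-|S|$ and cannot coexist if $D(S)>d+2(|S|-1)\sqrt d$. To sustain a substantially larger disadvantage, a regular network needs a large second eigenvalue, which is the spectral signature of communities.

\begin{example}[The role of the hypotheses]
Let core values be common. On a complete network, holders of two identities $I$ and $J$ would need $|N_I|-1+c(I)\ge|N_J|+c(J)$ and $|N_J|-1+c(J)\ge|N_I|+c(I)$. These are incompatible, so sparsity cannot be dropped. On a cycle with two identities and $c(A)>c(B)$, a holder of $B$ next to a holder of $A$ always switches, as Ghiglino and Tabasso note. Since $c(A)-c(B)$ can be arbitrarily small, the term $|S|$ in part (i) cannot be lowered when $|S|=2$.
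\end{example}

Dense groups are nevertheless a limited obstacle. A switching cost that depends on neither the degree nor the population size overcomes them.

\begin{proposition}[Arbitrary networks]\label{pr:any}
Under Assumption~\ref{as:fixed}, let $|S|\ge2$ and $d_i>D_i(S)+|S|^3$ for all $i$. Then, on any network, there is a $25\beta|S|^4$-equilibrium with support $S$.
\end{proposition}

\section{Random Society}\label{s:random}

\subsection{The population game}

Each individual has a type $\theta_i$ in a finite set $\Theta$. Type $\theta$ has $(p_\theta+o(1))n$ members, where $p_\theta>0$. Individuals $i$ and $j$ are linked independently with probability $dK_{\theta_i\theta_j}/n$. Here $K$ is a fixed symmetric matrix with positive entries, and $d=d(n)\to\infty$, possibly very slowly. Core values satisfy $c_i(I)=d\,\bar c_{\theta_i}(I)+O(1)$ uniformly in $i$. The case $\bar c=0$ covers preferences that do not change with $n$.

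Let $z_{\theta I}(s)$ be the fraction of type $\theta$ holding $I$. The vector $z(s)$ lies in a product of simplices $\mathcal Z$, with Euclidean distance $\|\cdot\|$. In the \emph{population game}, identity $I$ gives type $\theta$ the payoff
\[
\Pi_\theta(I,z)=\bar c_\theta(I)+\sum_{\theta'}K_{\theta\theta'}p_{\theta'}z_{\theta'I}.
\]
A \emph{population equilibrium} is a $z\in\mathcal Z$ at which every type uses only best responses. Define
\[
Q(u)=\sum_I\sum_{\theta,\theta'}p_\theta p_{\theta'}K_{\theta\theta'}u_{\theta I}u_{\theta'I},
\qquad
\phi(z)=\tfrac12Q(z)+\sum_{\theta,I}p_\theta\bar c_\theta(I)z_{\theta I},
\]
so that $\partial\phi/\partial z_{\theta I}=p_\theta\Pi_\theta(I,z)$.

\begin{definition}[Regularity]
A population equilibrium $z^*$ is regular if each type strictly prefers the identities it uses to those it does not, and $Q$ is nondegenerate on
\[
E=\Bigl\{u:\ \sum_Iu_{\theta I}=0\text{ for all }\theta,\quad u_{\theta I}=0\text{ whenever }z^*_{\theta I}=0\Bigr\}.
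\]
\end{definition}

Regularity does not require stability. For almost every $\bar c$, all population equilibria are regular.\footnote{Fix the identities used by each type. If $Q$ is degenerate on $E$, the indifference conditions confine $\bar c$ to a hyperplane. Otherwise they determine $z^*$ from the core values of the used identities, and a tie with an unused identity again confines $\bar c$ to a hyperplane.}

\subsection{Exact equilibria}

\begin{theorem}[Equilibrium shares]\label{th:random}
Under Assumption~\ref{as:fixed}, there are constants $a,C>0$, with $a$ depending only on $M$ and $|\Theta|$, such that if $d\le n^a$, then for every $\rho>0$ the following hold with high probability.
\begin{enumerate}[(i)]
\item For every equilibrium $s$, the vector $z(s)$ is within $\rho$ of a population equilibrium.
\item For every regular population equilibrium $z^*$, there is an equilibrium $s$ with $\|z(s)-z^*\|\le\rho$ that is $\bigl(n/(d\log n)^C,\ C(d+\log n)\bigr)$-robust.
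\end{enumerate}
\end{theorem}

Part (i) is a law of large numbers. The content is in part (ii). If identities were drawn independently according to a mixed $z^*$, a positive fraction of individuals would want to switch, with gains of order $\beta\sqrt d$. The theorem arranges nearly the same shares so that nobody wants to switch.

\subsection{Heterogeneous abilities}\label{s:het}

We now drop Assumption~\ref{as:fixed}. A change of identity then alters actions throughout two identity groups, and through them the core values of other individuals.

\begin{theorem}[Coexistence with endogenous reference groups]\label{th:het}
Fix any $\alpha,\beta,\gamma$, statuses and prescribed actions, and an ability $w_\theta>0$ for each type. Suppose that $d/(\log n)^2\to\infty$ and $d=n^{o(1)}$. Let $z^*$ be a regular equilibrium of the population game with $\bar c=0$. For all $\delta,\rho>0$, with high probability the two-stage game has a $\delta$-equilibrium $s$ with $\|z(s)-z^*\|\le\rho$.
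\end{theorem}

If $K$ is nonsingular, then for every nonempty $S\subseteq\I$ the equal division of each type among the identities in $S$ is regular. Every set of identities can then coexist, whatever the strength of conformity and the dispersion of abilities. The error $\delta$ is measured in the units of \eqref{eq:U} and applies to every individual. It can be made small relative to both the value of one link and the cost of conforming to peers.

\section{Applications to tipping and persistence}\label{s:app}

Consider a society without homophily, with one type and $K=1$. Let $c_i(I)=d\,\bar c(I)$ and $D(S)<d$. The shares
\begin{equation}\label{eq:shares}
z^*_I=\frac{1+\sum_{J\in S}\bar c(J)}{|S|}-\bar c(I)\quad(I\in S),\qquad z^*_I=0\quad(I\notin S)
\end{equation}
form a regular population equilibrium. Indeed, the fraction in \eqref{eq:shares} is the common payoff, it exceeds $\max_I\bar c(I)$, and $Q$ is positive definite. For $|S|\ge2$ this equilibrium is a tipping point, because moving any mass from $J$ to $I$ makes $I$ strictly better than $J$. Theorem~\ref{th:random} nevertheless realizes it by a robust equilibrium.

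This has three implications. First, persistent differences in behavior among identical individuals are not by themselves evidence of homophily in link formation. Second, among the identities that coexist, the least attractive is the most common, since it needs the most support. Popularity is then a misleading guide to intrinsic value. Third, coexistence is costly. Average utility is approximately $\beta d(1+\sum_{J\in S}\bar c(J))/|S|$, against $\beta d(1+\max_I\bar c(I))$ under consensus on the best identity.

\section{Conclusions}\label{s:concl}

A locally sparse network can sustain any set of identities whose total disadvantage is somewhat below the degree, and on random regular networks this bound is asymptotically exact. Communities enlarge the range of coexistence but are not needed for it. On sparse random networks, even the tipping points of the continuum model correspond to exact and robust equilibria.

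The results have limits. The constants are large, and the guaranteed shock size is a small fraction of the population. We show that these equilibria exist and persist, not that adjustment from a typical starting point selects them. With heterogeneous abilities we hold preferences fixed as the degree grows, and obtain an arbitrarily small error rather than exact equilibrium. Whether that error can be removed remains open.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Proofs}

\subsection{The potential}

Under Assumption~\ref{as:fixed}, a unilateral deviation changes
\begin{equation}\label{eq:pot}
\Phi(s)=\sum_Ie(N_I(s))+\sum_ic_i(s_i)
\end{equation}
by the deviator's gain divided by $\beta$.

Core values can be \emph{rounded} to multiples of $1/M$. For each $i$, keep the integer parts of the $c_i(I)$ and replace their distinct fractional parts, in increasing order, by $0,1/M,2/M,\dots$. Each value moves by less than one, and the sign of $j+c_i(I)-c_i(J)$ is preserved for every integer $j$. All payoff comparisons are therefore unchanged. After rounding, every profitable deviation raises $\Phi$ by at least $1/M$.

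For any function $\Phi$ on profiles and any integer $R\ge1$, call $s$ \emph{$(\eta,R)$-stable} if
\[
\Phi(s')\le\Phi(s)+\eta|s'-s|\qquad\text{whenever }|s'-s|\le R.
\]

\begin{lemma}[Stability implies robustness]\label{l:robust}
Let core values be rounded, and let unilateral changes move \eqref{eq:pot} by at most an integer $H\ge1$. Then a $(1/(2M),R)$-stable profile is an equilibrium and is $(R/(4MH),3MH)$-robust.
\end{lemma}

\noindent\emph{Proof.} A profitable deviation would raise $\Phi$ by at least $1/M$, contradicting stability. Suppose that a shock to $j\le R/(4MH)$ individuals is followed by $j'=3MHj$ revisions. Since $j+j'\le R$, stability gives $j'/M-Hj\le(j+j')/(2M)$. Hence $j'\le j+2MHj<3MHj$, a contradiction. \done

\subsection{Improving a family of profiles}

Call $\Phi$ \emph{$(L,b,h)$-separable} if the following holds for every profile $s$ and every $U\subseteq N$ with $|U|\le L$. There are a partition of $U$ into pieces $P$ of size at most $b$, and a function $A(s')=A_0+\sum_PA_P(s'_P)$, such that $|\Phi(s')-A(s')|\le h/2$ for all $s'$ that agree with $s$ outside $U$.

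\begin{lemma}[Sparsity implies separability]\label{l:sep}
If the network is $(T,\varepsilon)$-sparse, $1/\varepsilon$ is an integer, $\Delta\ge1$ and $L\le T$, then \eqref{eq:pot} is $(L,2\Delta/\varepsilon,3\varepsilon L)$-separable.
\end{lemma}

\noindent\emph{Proof.} Consider the components of the network induced on $U$. Those with at most $1/\varepsilon$ members are pieces. In a larger component $V$, keep a rooted spanning tree. This discards at most $\varepsilon|V|+1\le2\varepsilon|V|$ links. While at least $1/\varepsilon$ vertices remain, take a deepest vertex whose remaining subtree has at least $1/\varepsilon$ vertices, and detach that subtree as a piece. It has at most $1+\Delta/\varepsilon$ vertices. Whatever is left at the end is also a piece. At most $\varepsilon|V|$ tree links are cut.

In total, at most $3\varepsilon L$ links join different pieces, and their contribution to $\Phi$ lies in $[0,3\varepsilon L]$. Every other term of $\Phi$ depends on at most one piece. \done

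\medskip
Let $B$ be a simplex of dimension at most $k$. A \emph{family} is a triangulation of $B$ with a profile at each vertex. Its simplices, of all dimensions, are called \emph{cells}. The family is \emph{$r$-fine} if profiles at adjacent vertices are within distance $r$. A \emph{splice} of some profiles gives each individual an identity that they hold in at least one of those profiles.

\begin{lemma}[Reconnection]\label{l:fill}
Let $\Phi$ be $(L,b,h)$-separable, with $b\ge1$. Take a family in which the profiles of each cell agree outside a set of at most $L$ individuals. Then some subdivision carries a $kb^k$-fine family with the following property. If $F$ is the smallest old cell containing a vertex $v$, the profile at $v$ is a splice of the profiles of $F$, and its potential is at least their minimum potential minus $kh$.
\end{lemma}

\noindent\emph{Proof.} We treat the cells in order of dimension. We show that the cells of dimension at most $j$ can be subdivided with potential loss at most $jh$ and fineness $r_j$, where $r_0=0$ and $r_j=b(r_{j-1}+1)$. This suffices, since $r_k=b+\dots+b^k\le kb^k$. Old vertices keep their profiles.

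Let $F$ have dimension $j\ge1$, with its boundary already subdivided. Let $\hat s$ be one of its original profiles, and $U$ the set on which its original profiles disagree. Take the pieces $P_1,\dots,P_m$ and the function $A$ given by separability for $\hat s$ and $U$. The profile $s^v$ at a boundary vertex $v$ is a splice, so it agrees with $\hat s$ outside $U$.

Transform $s^v$ into $\hat s$ by two passes through $P_1,\dots,P_m$. In the first pass, reset piece $P$ to $\hat s_P$ if $A_P(\hat s_P)\ge A_P(s^v_P)$, and otherwise leave it. In the second pass, reset every piece. This gives profiles $s^{v,0}=s^v,\dots,s^{v,2m}=\hat s$. Along this sequence $A$ first weakly rises and then weakly falls. Hence
\[
\Phi(s^{v,l})\ge\min\{\Phi(s^v),\Phi(\hat s)\}-h\qquad\text{for all }l.
\]
The restriction of $s^{v,l}$ to a piece depends only on $l$ and on the restriction of $s^v$ to that piece. If $v$ and $v'$ are adjacent, $s^v$ and $s^{v'}$ differ on at most $r_{j-1}$ pieces, so $|s^{v,l}-s^{v',l}|\le br_{j-1}$. Also $|s^{v,l}-s^{v,l+1}|\le b$.

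Place concentric copies of the subdivided boundary in $F$, indexed by $l=0,\dots,2m$, with copy $0$ the boundary itself. Put $s^{v,l}$ at the $l$th copy of $v$. Between consecutive copies use the standard triangulation of prisms given by an ordering of the boundary vertices, which adds no vertices. Join the innermost copy to the center, which receives $\hat s$. All new profiles are splices, and adjacent ones are within $br_{j-1}+b=r_j$. The boundary is unchanged, so the subdivisions of different cells are compatible. \done

\begin{algorithm}[Climb and reconnect]\label{alg}
Suppose that $\eta>0$, $R$ is an integer, and
\begin{equation}\label{eq:par}
\Phi\text{ is }(5kR,b,h)\text{-separable},\qquad r:=kb^k\le R,\qquad kh\le\eta R/2 .
\end{equation}
Start from an $r$-fine family. In each round, replace every profile by one within distance $2R$ whose potential is weakly higher (a ``climb''). Then apply Lemma~\ref{l:fill}.
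\end{algorithm}

After the climbs, adjacent profiles are within $r+4R\le5R$. The profiles of a cell thus disagree on at most $5kR$ individuals, so the lemma applies and the new family is again $r$-fine.

For $y\in B$, let $F_t(y)$ be the smallest cell containing $y$ after $t$ rounds, and let $m_t(y)$ be the minimum potential of its profiles. Then $F_{t+1}(y)\subseteq F_t(y)$ and
\begin{equation}\label{eq:gain}
m_{t+1}(y)\ge m_t(y)+\bigl(\text{smallest gain among the climbs in }F_t(y)\bigr)-\eta R/2 .
\end{equation}

We use two kinds of climb. An \emph{individual climb} makes $R$ revisions. It \emph{stalls} if it reaches an equilibrium earlier. A \emph{group climb} moves from the current profile $s$ to a profile $s'$ that maximizes $(\Phi(s')-\Phi(s))/|s'-s|$ over $1\le|s'-s|\le R$, provided this ratio exceeds $\eta$. It repeats until the distances moved sum to at least $R$. It \emph{stalls} if it reaches an $(\eta,R)$-stable profile earlier. A group climb that does not stall gains at least $\eta R$. So does an individual climb when core values are rounded and $\eta=1/(2M)$.

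\subsection{Proof of Theorem~\ref{th:main}}

\emph{Best responses.} Write $c_i^*=\max_Ic_i(I)$. Raise every core value below $c_i^*-d_i-1$ to that level. This changes neither best responses nor $D_i(S)$. If $j$ of $i$'s neighbors hold identities outside $S$, averaging over $S$ gives
\begin{equation}\label{eq:avg}
\max_{J\in S}\,[d_{i,J}+c_i(J)]\ \ge\ c_i^*+\frac{d_i-j-D_i(S)}{|S|}.
\end{equation}
This has two consequences.
\begin{enumerate}[(a)]
\item At a profile in $S^N$, every best response lies in $S$ and is held by at least two neighbors. In case (ii) it is held by at least three.
\item In case (ii), an individual whose identity is outside $S$, and who has at most two neighbors outside $S$, strictly prefers some identity in $S$. Indeed, their normalized payoff is at most $c_i^*+2$, which the right side of \eqref{eq:avg} exceeds.
\end{enumerate}
Now round the core values. Statements (a) and (b) remain true. The core values of an individual still differ by at most $\Delta+1$, so a unilateral change moves $\Phi$ by at most $H=3\Delta$.

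\smallskip\emph{Parameters.} Put $k=|S|-1$, $\eta=1/(2M)$, $\varepsilon=1/(60M^3)$, $R=\lfloor T/(10M^2)\rfloor$ and $h=15\varepsilon kR$. Then $b=2\Delta/\varepsilon$, $5kR\le T$, $kb^k\le12M\Delta b^{M-1}\le R$ and $kh\le R/(4M)$. By Lemma~\ref{l:sep}, \eqref{eq:par} holds. Every degree is at least three, so sparsity forces $T<n$.

\smallskip\emph{The family.} Let $B$ be the simplex of probability vectors on $S$. At a vertex $y$ of a triangulation, give individual $i$ the identity $I$ for which
\begin{equation}\label{eq:init}
\sum_{J<I}y_J<i/n\le\sum_{J\le I}y_J .
\end{equation}
For a sufficiently fine triangulation this family is $k$-fine. Run Algorithm~\ref{alg}. In case (i) use individual climbs. In case (ii) use an individual climb if some identity in $S$ has fewer than $T/M$ holders at the starting profile, and otherwise a group climb restricted to $S^N$. By (a), all profiles stay in $S^N$. Neither a climb nor a splice introduces an absent identity. Hence, in every round, a vertex $y$ with $y_I=0$ carries a profile without $I$.

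\smallskip\emph{Exhausted cells.} For $W\subseteq N$, form ${\rm cl}(W)$ by repeatedly adding any individual with at least two neighbors in the current set. Then
\begin{equation}\label{eq:cl}
|{\rm cl}(W)|\le3|W|\qquad\text{if }|W|\le T/3 .
\end{equation}
Otherwise the first $2|W|$ additions would give $3|W|$ individuals spanning at least $4|W|$ links, contradicting sparsity.

For a cell $F$, let $W_I(F)$ be the closure of the set of individuals who hold $I$ in some profile of $F$. Call $F$ \emph{exhausted} if $|W_I(F)|<T/M$ for some $I\in S$. All climbs in such a cell are individual. By (a) they keep the holders of $I$ inside $W_I(F)$, and so does splicing. Thus every later cell contained in an exhausted cell is exhausted.

\smallskip\emph{Part (i).} Choose $\tau$ with $\tau\eta R/2>\max\Phi-\min\Phi$. After $\tau$ rounds, label each vertex by a most common identity in its profile. A vertex with $y_I=0$ is not labeled $I$. By Sperner's lemma, some cell $F$ carries every label in $S$. It is not exhausted, since $|W_I(F)|\ge n/|S|>T/M$ for all $I\in S$. Take $y$ in the interior of $F$. Then no $F_t(y)$ with $t\le\tau$ is exhausted.

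By \eqref{eq:gain} and the choice of $\tau$, a climb in some $F_t(y)$ with $t<\tau$ stalls, say at $s$. The profiles of $F_t(y)$ agree with $s$ outside a set of at most $2R+kr\le2MR\le T/(5M)$ individuals. If some $I\in S$ were absent from $s$, then \eqref{eq:cl} would give $|W_I(F_t(y))|\le3T/(5M)$, and the cell would be exhausted. So $s$ has support $S$. In case (i), $s$ is an equilibrium by the definition of stalling.

\smallskip\emph{Part (ii).} The same argument gives a stalled profile $s$ with support $S$. If the climb was a group climb, $s$ admits no profitable deviation within $S$, and hence none at all by (a). So $s$ is an equilibrium in either case. By (a), $e(N_I(s))\ge\frac32|N_I(s)|$, and therefore $|N_I(s)|>T$, for every $I\in S$. The climb thus started with more than $T-2R\ge T/M$ holders of each identity in $S$. It was therefore a group climb, and $s$ is $(\eta,R)$-stable within $S^N$.

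Let $s'$ be any profile within $R$ of $s$. At most $R$ individuals hold identities outside $S$ in $s'$. If there are any, sparsity implies that one of them has at most two neighbors among the others. By (b), moving that individual into $S$ raises $\Phi$, and it does not increase the distance to $s$. Repeating gives $s''\in S^N$ with $\Phi(s')\le\Phi(s'')\le\Phi(s)+\eta|s'-s|$. So $s$ is $(\eta,R)$-stable among all profiles. An integer $j\le T/b$ satisfies $12M\Delta j\le R$, and Lemma~\ref{l:robust} completes the proof. \done

\subsection{Proof of Corollary~\ref{cor:girth}}\label{a:sparse}

Alon, Hoory and Linial (2002) show that a graph with girth $g$ and average degree $\bar d\ge2$ has at least $(\bar d-1)^{\lfloor g/2\rfloor-1}$ vertices. With $\varepsilon=1/(60M^3)$, a set with $e(U)>(1+\varepsilon)|U|$ therefore has $\log|U|\ge\frac{g-3}2\log(1+2\varepsilon)\ge\frac{g-3}2\varepsilon>M\log b$. This proves the first claim.

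For the second, fix any $\varepsilon\in(0,1)$ and $C_0\ge1$. Put $p=C_0d/n$ and
\begin{equation}\label{eq:T}
T=n/(Cd)^{1+1/\varepsilon},
\end{equation}
where $C$ is large in terms of $C_0$ and $\varepsilon$. Suppose that $T\to\infty$, and that any $j\le3T$ given links are all present with probability at most $p^j$. Taking $j=\lfloor(1+\varepsilon)t\rfloor+1$ for sets of size $t$, the probability that $(T,\varepsilon)$-sparsity fails is at most
\[
\sum_{1\le t\le T}\Bigl(\frac{{\rm e}n}t\Bigr)^t({\rm e}tp)^{j}
\le\sum_{1\le t\le T}\bigl[{\rm e}^2np\,({\rm e}tp)^\varepsilon\bigr]^t
\le\sum_{1\le t\le T}\bigl[\tfrac12(t/T)^\varepsilon\bigr]^t\longrightarrow0 .
\]
In the pairing model for $d$-regular graphs, $j\le dn/4$ given links are present with probability at most $(d^2/(dn-2j))^j\le(2d/n)^j$. For fixed $d$, the pairing is simple with probability bounded away from zero, and conditional on this it is uniform (Bollob\'as, 1980). The claim follows. \done

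\subsection{Proof of Proposition~\ref{pr:nec}}

Let $z_J=|N_J|/n>0$ for $J\in S$. Splitting the indicator of $N_J$ into a constant vector and an orthogonal one gives $2e(N_J)\le dnz_J^2+\lambda_2nz_J(1-z_J)$. So some holder of $J$ has at most $dz_J+\lambda_2(1-z_J)$ neighbors in $N_J$. In equilibrium this number is at least $\max_Ic(I)-c(J)$. Summing over $J\in S$ gives the result. \done

\subsection{Proof of Proposition~\ref{pr:any}}

Do not round the core values. With singleton pieces, \eqref{eq:pot} is $(L,1,L^2/2)$-separable on any network. Thus \eqref{eq:par} holds with $k=|S|-1$, $b=1$, $R=k$ and $\eta=2h=25k^4$. Start from the family \eqref{eq:init}. Let a climb consist of $R$ revisions, each raising $\Phi$ by more than $\eta$. It stalls only at a $\beta\eta$-equilibrium.

By \eqref{eq:avg}, a best response at a profile in $S^N$ is held by more than $|S|^2$ neighbors. Call a cell exhausted if, for some $I\in S$, at most $|S|^2$ individuals hold $I$ in some profile of the cell. Nobody else can then adopt $I$, so the property passes to later subcells. The cell given by Sperner's lemma is not exhausted, because $n>|S|^3$. As in the proof of Theorem~\ref{th:main}, some climb stalls in a cell that is not exhausted. The profiles of that cell agree with the stalled profile outside at most $k+k^2\le|S|^2$ individuals. The stalled profile therefore has support $S$. \done

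\subsection{Proof of Theorem~\ref{th:random}}

From now on, $c$ and $C$ denote positive constants independent of $n$, whose values may change. With high probability the network has the following three properties, which we assume.

First, $\Delta\le C(d+\log n)$, by the Chernoff bound. Second, for any fixed $\varepsilon$, the network is $(T,\varepsilon)$-sparse with $T$ as in \eqref{eq:T}, provided $T\to\infty$. Third,
\[
\Bigl|\sum_{i\in U,\,j\in V}\bigl(g_{ij}-dK_{\theta_i\theta_j}/n\bigr)\Bigr|\le Cn\sqrt d\qquad\text{for all }U,V\subseteq N,
\]
by Bernstein's inequality and a union bound over the $4^n$ pairs. The third property gives the following for \eqref{eq:pot}, rounded or not.
\begin{enumerate}[label=(B\arabic*)]
\item $\Phi(s)=nd\,[\phi(z(s))+o(1)]$, uniformly in $s$.
\item For each closed subset of $\mathcal Z$ containing no population equilibrium, there is $c>0$ such that, for large $n$, every profile with shares in that set admits a unilateral change raising $\Phi$ by at least $cd$.
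\end{enumerate}
For (B2), compactness shows that $\max_{\theta,I,J}z_{\theta I}[\Pi_\theta(J,z)-\Pi_\theta(I,z)]$ is bounded away from zero on the set. For the maximizing triple, the gains from switching to $J$, summed over the holders of $I$ of type $\theta$, equal $nd\,\bigl(p_\theta z_{\theta I}[\Pi_\theta(J,z)-\Pi_\theta(I,z)]+o(1)\bigr)$. One of them therefore gains at least $cd$. Part (i) follows at once from (B2).

\begin{lemma}[Stable profiles near a saddle]\label{l:local}
Let $k=|\Theta|(M-1)$ and fix $\eta>0$. Suppose that a sequence of functions $\Phi$ satisfies (B1), (B2) and \eqref{eq:par}, with $R=o(n)$ and $d\to\infty$. For every regular $z^*$ and every $\rho>0$, and for all large $n$, there is an $(\eta,R)$-stable profile $s$ with $\|z(s)-z^*\|\le\rho$.
\end{lemma}

\noindent\emph{Proof. The saddle.} Write $\phi^*=\phi(z^*)$. Split $E=E_+\oplus E_-$ into $Q$-orthogonal subspaces on which $Q$ is positive and negative definite, respectively. Let $\pi$ be the $Q$-orthogonal projection of $\mathbb R^{\Theta\times\I}$ onto $E_+$.

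For $z\in\mathcal Z$, put $u=z-z^*$, and let $\nu=O(\|u\|)$ be the total weight that $z$ puts on pairs $(\theta,I)$ unused at $z^*$. By regularity, $\nabla\phi(z^*)\cdot u\le-c\nu$. The vector $u$ is within $O(\nu)$ of $E$. If $\pi u=0$, it is therefore within $O(\nu)$ of some $u_-\in E_-$, and
\[
\phi(z)-\phi^*\le-c\nu+\tfrac12Q(u_-)+O(\nu\|u\|).
\]
After decreasing $\rho$, we thus have
\begin{equation}\label{eq:below}
\phi(z)<\phi^*\qquad\text{if }z\in\mathcal Z,\quad\pi(z-z^*)=0,\quad0<\|z-z^*\|\le\rho .
\end{equation}
We may also assume that $z^*$ is the only population equilibrium within $\rho$. Indeed, a nearby one has the same used pairs, so its difference from $z^*$ lies in $E$ and is $Q$-orthogonal to $E$.

Let $B$ be a full-dimensional simplex in $z^*+E_+$ that contains $z^*$ in its relative interior and lies within $\rho/4$ of $z^*$. Then $\phi\ge\phi^*$ on $B$, and $\phi\ge\phi^*+c$ on its relative boundary $\partial B$.

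\smallskip\emph{The deformation.} Start from a $k$-fine family on $B$, obtained by applying \eqref{eq:init} within each type. Let $\xi\to0$ bound both $R/n$ and the error in (B1). Run Algorithm~\ref{alg} with group climbs for $\tau=\lceil\sqrt\xi\,nd/R\rceil$ rounds. Let $Z_t:B\to\mathcal Z$ be the map that is affine on cells and sends each vertex to the shares of its profile after $t$ rounds. Uniformly in $y$ and $t$,
\begin{gather*}
Z_0(y)=y+O(\xi),\qquad Z_{t+1}(y)=Z_t(y)+O(R/n),\\
m_t(y)=nd\,[\phi(Z_t(y))+O(\xi)].
\end{gather*}
Set $Z_{-1}(y)=y$ and interpolate linearly in $t$. Since climbs never lower $\Phi$, \eqref{eq:gain} gives
\begin{equation}\label{eq:noloss}
\phi(Z_t(y))\ge\phi(y)-O(\sqrt\xi)\qquad(-1\le t\le\tau).
\end{equation}

Suppose that no stable profile has shares within $\rho$ of $z^*$. We claim that, for large $n$,
\begin{equation}\label{eq:above}
\phi(Z_\tau(y))>\phi^*\qquad\text{for every }y\in B.
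\end{equation}
If no climb in any $F_t(y)$ stalls, \eqref{eq:gain} gives $\phi(Z_\tau(y))\ge\phi^*+\eta\sqrt\xi/2-O(\xi)$, as required. If one stalls in $F_t(y)$, then $\|Z_t(y)-z^*\|\ge\rho-O(\xi)$. There are then at least $cn/R$ earlier rounds in which this distance lies in $[\rho/2,3\rho/4]$. In those rounds, all profiles visited by the climbs in the cell have shares at distance between $\rho/3$ and $\rho$ from $z^*$. A group climb takes the move with the largest ratio, so by (B2) each of these climbs gains at least $cdR$. Now \eqref{eq:gain} gives $\phi(Z_\tau(y))\ge\phi^*+c-O(\sqrt\xi)$. This proves \eqref{eq:above}.

\smallskip\emph{The contradiction.} Consider the map $(y,t)\mapsto\pi(Z_t(y)-z^*)$ on the set
\[
\{(y,t):\ y\in B\setminus\partial B,\ \|Z_t(y)-z^*\|<\rho\},
\]
which is open in $(z^*+E_+)\times[-1,\tau]$. For large $n$ the map has no zero on the boundary of this set. A zero with $\|Z_t(y)-z^*\|=\rho$ would have $\phi(Z_t(y))\le\phi^*-c$, by \eqref{eq:below} and compactness. A zero with $y\in\partial B$ would have $\phi(Z_t(y))\le\phi^*\le\phi(y)-c$. Both contradict \eqref{eq:noloss}.

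By homotopy invariance, the Brouwer degree at zero is the same on every time slice. At $t=-1$ the map is $y\mapsto y-z^*$, of degree one. So some $y$ satisfies $\pi(Z_\tau(y)-z^*)=0$ and $\|Z_\tau(y)-z^*\|<\rho$. (If $E_+=\{0\}$, then $B=\{z^*\}$, and the same conclusion holds because the path $Z_t(z^*)$ never reaches distance $\rho$.) By \eqref{eq:below}, $\phi(Z_\tau(y))\le\phi^*$, contradicting \eqref{eq:above}. \done

\medskip
To prove part (ii), round the core values and put
\[
\eta=\frac1{2M},\quad\varepsilon=\frac1{60Mk^2},\quad a=\frac1{k+2+1/\varepsilon},\quad R=\Bigl\lfloor\frac T{5k}\Bigr\rfloor,\quad b=\frac{2\Delta}\varepsilon,\quad h=15\varepsilon kR .
\]
If $d\le n^a$, then $R\ge cn^{a(k+1)}$ and $b^k=O(n^{ak})$. Also $R=o(n)$, since $d\to\infty$. Lemma~\ref{l:sep} gives \eqref{eq:par}, and Lemma~\ref{l:local} gives a stable profile near each of the finitely many regular population equilibria. Lemma~\ref{l:robust}, with $H=O(d+\log n)$, shows that it is an equilibrium with the stated robustness. \done

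\subsection{Proof of Theorem~\ref{th:het}}

We use the following result (Lei and Rinaldo, 2015, Theorem 5.2). If links are independent, with probabilities at most $C_0d/n$, and $d\ge\log n$, then with high probability $\mathbf G-\mathbb E\mathbf G$ has operator norm at most $C\sqrt d$. Consequently,
\begin{equation}\label{eq:spec}
\|\mathbf Gu\|_2\le C\sqrt d\,\|u\|_2+Cd\,\|u\|_1/\sqrt n\qquad\text{for all }u\in\mathbb R^N .
\end{equation}
By the Chernoff bound, we may also assume that $3M\kappa d\le d_i\le Cd$ for all $i$, for some constant $\kappa>0$.

\smallskip\emph{Step 1: regularized actions.} For a profile $s$, define $x(s)$ and $\bar x(s)$ by
\begin{equation}\label{eq:reg}
\bar x_{i,I}=\frac{\sum_jg_{ij}1\{s_j=I\}x_j}{\max\{d_{i,I},\kappa d\}},
\qquad x_i=(1-\zeta_i)x_i^{\rm pf}(s_i)+\zeta_i\bar x_{i,s_i}.
\end{equation}
This is a contraction in the maximum norm. All coordinates of its solution lie in $[0,x_{\max}]$, where $x_{\max}=\max_{i,I}x_i^{\rm pf}(I)$. If everyone has at least $\kappa d$ same-identity neighbors, $x(s)$ is the true action equilibrium. The quotient in \eqref{eq:reg} is $(C/d)$-Lipschitz in its numerator and in $d_{i,I}$.

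Since links are symmetric, the linear map $x\mapsto(\bar x_{i,s_i})_i$ does not increase the $\ell^1$ norm with weights $\max\{d_{i,s_i},\kappa d\}$. These weights are all of order $d$, and $\max_i\zeta_i<1$. Hence a vector that satisfies \eqref{eq:reg} up to a residual $u$ is within $C\|u\|_1$ of $x(s)$ in $\ell^1$.

Let $|s-s'|\le\ell$, and insert $x(s)$ into the system for $s'$. The residual is bounded for an individual whose identity changed. For anyone else it is at most $C/d$ times the number of their neighbors whose identity changed. Thus $\|x(s)-x(s')\|_1\le C\ell$. For each $I$, the vectors $(1\{s_j=I\})_j$ and $(1\{s_j=I\}x_j)_j$ therefore change by $O(\ell)$ in $\ell^1$ and, being bounded, by $O(\sqrt\ell)$ in $\ell^2$. By \eqref{eq:spec} and $\|\mathbf Gu\|_\infty\le\|u\|_1$,
\begin{equation}\label{eq:lip}
\|\bar x(s)-\bar x(s')\|_2\le C\bigl(\sqrt{\ell/d}+\ell/\sqrt n\bigr),
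\qquad\|\bar x(s)-\bar x(s')\|_\infty\le C\ell/d .
\end{equation}

\smallskip\emph{Step 2: localization.} For $z\in\mathcal Z$, consider the population version of \eqref{eq:reg}:
\[
\bar X_{\theta I}=\frac{\sum_{\theta'}K_{\theta\theta'}p_{\theta'}z_{\theta'I}X_{\theta'I}}{\max\{\sum_{\theta'}K_{\theta\theta'}p_{\theta'}z_{\theta'I},\kappa\}},
\qquad X_{\theta I}=(1-\zeta_\theta)x_\theta^{\rm pf}(I)+\zeta_\theta\bar X_{\theta I}.
\]
Its unique solution is continuous in $z$. Take $z=z(s)$ and insert $x_i=X_{\theta_is_i}$ into \eqref{eq:reg}. By the bound on $\mathbf G-\mathbb E\mathbf G$, the resulting quotients are within $o(\sqrt n)$ of $(\bar X_{\theta_iI})_{i,I}$ in $\ell^2$. The residual is thus $o(n)$ in $\ell^1$. By Step 1, $x(s)$ is within $o(n)$ of the inserted vector in $\ell^1$, and so within $o(\sqrt n)$ in $\ell^2$. It follows that $\|\bar x(s)-(\bar X_{\theta_iI})_{i,I}\|_2=o(\sqrt n)$, uniformly in $s$.

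Let $\bar x^*=(\bar X_{\theta_iI}(z^*))_{i,I}$, and fix $\chi\in(0,1)$, to be chosen in Step 4. The constants $C$ below do not depend on $\chi$. Let $\hat x(s)$ be the Euclidean projection of $\bar x(s)$ onto the ball of radius $\chi\sqrt n$ around $\bar x^*$. Its coordinates lie in $[0,x_{\max}]$. After decreasing $\rho$ in terms of $\chi$, we have for large $n$
\begin{equation}\label{eq:inactive}
\hat x(s)=\bar x(s)\qquad\text{whenever }\|z(s)-z^*\|\le\rho .
\end{equation}
Define
\[
\Gamma_i(I,u)=\max_{x\ge0}\Bigl[x-\frac{x^2}{2w_i}-\frac\alpha2(x-u)^2-\frac\gamma2(x-v_I)^2\Bigr],
\qquad f_{i,I}(s)=\frac{\Gamma_i(I,\hat x_{i,I}(s))}\beta .
\]
The functions $\Gamma_i(I,\cdot)$ are uniformly bounded and Lipschitz on $[0,x_{\max}]$, and projection does not increase distances. So $|s-s'|\le\ell$ implies
\[
\|f(s)-f(s')\|_2\le\Lambda(\ell):=C\min\bigl\{\sqrt{\ell/d}+\ell/\sqrt n,\ \chi\sqrt n\bigr\}.
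\]

\smallskip\emph{Step 3: an approximate potential.} Put $\omega(s,s')=\sum_i[f_{i,s'_i}(s)-f_{i,s_i}(s)]$. Suppose that $|s-s'|\le\ell$ and $|s'-s''|\le\ell$. The quantity $\omega(s,s'')-\omega(s,s')-\omega(s',s'')$ is a signed sum of at most $2\ell$ distinct entries of $f(s)-f(s')$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tri}
|\omega(s,s'')-\omega(s,s')-\omega(s',s'')|\le2\sqrt\ell\,\Lambda(\ell).
\end{equation}
Let $\sigma=2\sum_{j\ge0}2^{-j/2}\Lambda(2^j)$. Using the first term of the minimum for $2^j\le\chi n$ and the second otherwise gives
\begin{equation}\label{eq:sigma}
\sigma\le C\bigl((\log n)/\sqrt d+\sqrt\chi\bigr).
\end{equation}
Take a walk $s^0,\dots,s^\ell$ of unilateral changes. Pad it with null steps until its length is a power of two smaller than $2\ell$. Merge consecutive steps in pairs, then merge the resulting segments in pairs, and so on. There are at most $\ell/2^j$ merges of segments of length $2^j$. By \eqref{eq:tri},
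\begin{equation}\label{eq:walk}
\Bigl|\sum_{l=1}^{\ell}\omega(s^{l-1},s^l)-\omega(s^0,s^\ell)\Bigr|\le\sigma\ell .
\end{equation}
Give each unilateral change the weight $\omega-\sigma$. By \eqref{eq:walk}, no closed walk has positive weight. Hence the largest weight $\Psi(s)$ of a walk from a fixed base profile to $s$ is finite, and it is zero at the base profile. For $|s-s'|=1$,
\[
\omega(s,s')-\sigma\le\Psi(s')-\Psi(s)\le-\omega(s',s)+\sigma\le\omega(s,s')+2\sigma,
\]
where the last step uses \eqref{eq:tri} with $s''=s$. Summing along a shortest walk and applying \eqref{eq:walk} yields
\begin{equation}\label{eq:near}
|\Psi(s')-\Psi(s)-\omega(s,s')|\le3\sigma|s'-s|\qquad\text{for all }s,s'.
\end{equation}

\smallskip\emph{Step 4: a stable profile.} Let $k=|\Theta|(M-1)$ and $\eta=\delta/(3\beta)$. Choose $\varepsilon\le\eta/(90k^2)$ with $1/\varepsilon\ge2$ an integer. By \eqref{eq:sigma}, we can fix $\chi$ so that $\sigma\le\varepsilon$ for large $n$. Then fix $\rho$ as in \eqref{eq:inactive}. Define
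\[
\Phi(s)=\sum_Ie(N_I(s))+\sum_i\mu_{s_i}/\beta+\Psi(s).
\]
Unilateral changes move $\Psi$ by $O(1)$, so (B1) and (B2) hold with $\bar c=0$. The function $\omega(s,\cdot)$ is additive across individuals. Lemma~\ref{l:sep} and \eqref{eq:near} therefore show that $\Phi$ is $(L,2\Delta/\varepsilon,9\varepsilon L)$-separable for $L\le T$, with $T$ as in \eqref{eq:T}. Take $R=\lfloor T/(5k)\rfloor$. Then $R=n^{1-o(1)}$, $R=o(n)$ and $\Delta=n^{o(1)}$, so \eqref{eq:par} holds. Lemma~\ref{l:local} gives an $(\eta,R)$-stable $s$ with $\|z(s)-z^*\|\le\rho$. By \eqref{eq:inactive}, \eqref{eq:near} and $3\sigma\le\eta$, for all $i$ and $J$,
\begin{equation}\label{eq:final}
\beta d_{i,J}+\mu_J+\Gamma_i(J,\bar x_{i,J}(s))
\le\beta d_{i,s_i}+\mu_{s_i}+\Gamma_i(s_i,\bar x_{i,s_i}(s))+2\delta/3 .
\end{equation}

\smallskip\emph{Step 5: the true payoffs.} Some identity is held by at least $d_i/M\ge3\kappa d$ of $i$'s neighbors. So \eqref{eq:final} gives $d_{i,s_i}\ge2\kappa d$ for every $i$ when $n$ is large. Hence $x(s)$ is the true action equilibrium, and the right side of \eqref{eq:final} is $i$'s true payoff plus $2\delta/3$.

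Consider a deviation by $i$ to $J$. If $d_{i,J}<\kappa d$, the deviator loses at least $\beta\kappa d$ in link benefits. Core values are bounded, so the deviation is unprofitable. If $d_{i,J}\ge\kappa d$, everyone still has at least $\kappa d$ same-identity neighbors at $s'=(J,s_{-i})$. Then $x(s')$ is the true action equilibrium, and the deviator receives $\beta d_{i,J}+\mu_J+\Gamma_i(J,\bar x_{i,J}(s'))$. By \eqref{eq:lip}, this is within $C/d$ of the left side of \eqref{eq:final}. The gain is at most $2\delta/3+C/d\le\delta$ for large $n$. \done

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Akerlof, G. A., and R. E. Kranton (2000). Economics and identity. \emph{Quarterly Journal of Economics} 115.

Alon, N., S. Hoory, and N. Linial (2002). The Moore bound for irregular graphs. \emph{Graphs and Combinatorics} 18.

Ambrosetti, A., and P. H. Rabinowitz (1973). Dual variational methods in critical point theory and applications. \emph{Journal of Functional Analysis} 14.

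Anastos, M., O. Cooley, M. Kang, and M. Kwan (2023). Partitioning problems via random processes. arXiv:2307.06453.

Bazgan, C., Z. Tuza, and D. Vanderpooten (2007). Efficient algorithms for decomposing graphs under degree constraints. \emph{Discrete Applied Mathematics} 155.

Bollob\'as, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European Journal of Combinatorics} 1.

Candogan, O., A. Ozdaglar, and P. A. Parrilo (2013). Dynamics in near-potential games. \emph{Games and Economic Behavior} 82.

Dall'Asta, L. (2021). Coordination problems on networks revisited: statics and dynamics. arXiv:2106.02548.

Dandi, Y., D. Gamarnik, and L. Zdeborov\'a (2023). Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality. arXiv:2305.03591.

Diwan, A. A. (2000). Decomposing graphs with girth at least five under degree constraints. \emph{Journal of Graph Theory} 33.

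Ekeland, I. (1974). On the variational principle. \emph{Journal of Mathematical Analysis and Applications} 47.

Ferber, A., M. Kwan, B. Narayanan, A. Sah, and M. Sawhney (2022). Friendly bisections of random graphs. \emph{Communications of the American Mathematical Society} 2.

Friedman, J. (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Memoirs of the American Mathematical Society} 195.

Ghiglino, C., and N. Tabasso (2026). Endogenous identity in a social network. arXiv:2406.10972, version of October 2026.

Hutchcroft, T., O. Rospuskova, and O. Tamuz (2026). Local coordination and the geometry of social networks. arXiv:2602.12571.

Jackson, M. O., and E. C. Storms (2017). Behavioral communities and the atomic structure of networks. arXiv:1710.04656.

Lei, J., and A. Rinaldo (2015). Consistency of spectral clustering in stochastic block models. \emph{Annals of Statistics} 43.

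Ma, J., and T. Yang (2019). Decomposing $C_4$-free graphs under degree constraints. \emph{Journal of Graph Theory} 90.

Minzer, D., A. Sah, and M. Sawhney (2024). On perfectly friendly bisections of random graphs. \emph{Annals of Probability} 52.

Monderer, D., and L. S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14.

Morris, S. (2000). Contagion. \emph{Review of Economic Studies} 67.

Otsuka, M. (2025). Graphon games and an idealized limit of large network games. arXiv:2504.01944.

Parise, F., and A. Ozdaglar (2023). Graphon games: a statistical framework for network games and interventions. \emph{Econometrica} 91.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.

Rokade, K., and F. Parise (2023). Graphon games with multiple equilibria: analysis and computation. \emph{Proceedings of the ACM Conference on Economics and Computation}.

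Shapko, D., E. Yurov, D. Iarochkin, A. Mamleev, and A. Solganik (2026). Regular graphs without internal partitions or external bisections. arXiv:2612.27709.

Shayo, M. (2009). A model of social identity with an application to political economy: nation, class, and redistribution. \emph{American Political Science Review} 103.

Stiebitz, M. (1996). Decomposing graphs under degree constraints. \emph{Journal of Graph Theory} 23.

\endgroup
\end{document}
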